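\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\NC}{\mathcal{N\!C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Mov}{\operatorname{Mov}}
\title[The Sperner Property for $m$-Divisible Noncrossing Partitions]{Order Matchings and the Sperner Property for $m$-Divisible Noncrossing Partition Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the poset of $m$-divisible noncrossing partitions is Sperner for every $m$ and for every group in the three infinite families of irreducible well-generated complex reflection groups. In rank $n$, the elements of rank $\lceil(mn-1)/(m+1)\rceil$ form a largest antichain. We also show, without using the classification, that for a finite Coxeter group this poset is Sperner if $m>n/2$ and strongly Sperner if $m>n$. Hence the Sperner property holds for all but finitely many pairs consisting of an irreducible group and a value of $m$. This is a partial answer to a question of D.~Armstrong, which had been settled only for $m=1$.
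\end{abstract}

\maketitle

\section{Introduction}
The noncrossing partitions of an $mN$-element set whose block sizes are all divisible by $m$ were first studied by P.~Edelman~\cite{edelman}. D.~Armstrong~\cite{armstrong} recognized them as factorizations of a long cycle into $m+1$ permutations, and so obtained a poset $\NC_W^{(m)}$ of \emph{$m$-divisible noncrossing partitions} for every finite Coxeter group $W$. His definition applies to every well-generated complex reflection group. The poset is graded, its rank numbers are the Fu{\ss}--Narayana numbers, and for $m=1$ it is the noncrossing partition lattice of $W$.

A graded poset is \emph{Sperner} if no antichain is larger than its largest rank. It is \emph{strongly Sperner} if, for every $j$, no union of $j$ antichains is larger than the union of its $j$ largest ranks. The name refers to E.~Sperner's theorem on the Boolean lattice~\cite{sperner}. Armstrong raised the following problem.

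\begin{question}[\cite{armstrong}, Open Problem~3.5.12]\label{qu:armstrong}
Is $\NC_W^{(m)}$ strongly Sperner for all $W$ and all $m$?
\end{question}

For $m=1$ the answer is yes. Symmetric chain decompositions were found by R.~Simion and D.~Ullman for the symmetric groups~\cite{simion}, by V.~Reiner for the hyperoctahedral groups~\cite{reiner}, and by H.~M\"uhle for the groups $G(d,d,n)$~\cite{muehle}. M\"uhle also verified the exceptional groups by computer, and left the case $m\geq 2$ open. There are related results for the absolute order on the whole group~\cite{gaetz,harper}. For $m\geq2$, however, we know of no earlier determination of the largest antichain, even in Edelman's poset. The methods used for $m=1$ do not apply, since the rank numbers are no longer symmetric.

Our first main result determines the size of a largest antichain for all three infinite families.

\begin{theorem}\label{thm:main}
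Let $W$ be one of the groups $G(1,1,n+1)$, $G(d,1,n)$ or $G(d,d,n)$, where $d\geq2$, and $n\geq 2$ in the last case. Let $m\geq1$ and $0\leq k<n$, and write $P_k$ for the $k$th rank of $\NC_W^{(m)}$.
\begin{enumerate}[(i)]
\item If $m(n-k)-k\geq2$, then there is an order matching of $P_k$ into $P_{k+1}$.
\item If $m(n-k)-k\leq1$, then there is an order matching of $P_{k+1}$ into $P_k$.
\end{enumerate}
Consequently $\NC_W^{(m)}$ is Sperner and rank-unimodal, and $P_k$ is a largest antichain for $k=\bigl\lceil\frac{mn-1}{m+1}\bigr\rceil$.
\end{theorem}

For instance, the rank vector of $\NC^{(2)}_{G(2,2,4)}$ is $(1,24,111,150,50)$, and its largest antichains have $150$ elements.

To prove Theorem~\ref{thm:main} we encode each element by a bipartite graph, which is a tree or has a single cycle. This encoding is a form of the usual model of factorizations by constellations~\cite{bousquet}, and it corresponds to the polygonal and annular pictures of \cite{armstrong,krattenthaler,stack}. We then keep only those cover relations that merge a singleton block with the next block in the direction of a root. An element with $s$ singletons has $s$ such lower covers and $s+m(n-k)-k$ such upper covers. Since $s$ changes by one or two along each of them, a double count in the manner of Sperner yields the matchings. For $G(d,d,n)$ these two counts fail on part of the poset. We repair them by moving weight between trees and unicyclic graphs, and by averaging over the choice of the root.

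Our second main result does not depend on the classification.

\begin{theorem}\label{thm:uniform}
Let $W$ be a well-generated complex reflection group of rank $n$.
\begin{enumerate}[(i)]
\item If $W$ is a Coxeter group, then $\NC_W^{(m)}$ is Sperner for $m>n/2$ and strongly Sperner for $m>n$.
\item In general, $\NC_W^{(m)}$ is strongly Sperner for $m\geq 2n-1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:finite}
The poset $\NC_W^{(m)}$ is Sperner for all but finitely many pairs $(W,m)$ with $W$ irreducible and well-generated. If $W$ is an irreducible Coxeter group, then it is Sperner except possibly when $(W,m)$ is one of
\[
(F_4,2),\ (H_4,2),\ (E_6,2),\ (E_6,3),\ (E_7,2),\ (E_7,3),\ (E_8,2),\ (E_8,3),\ (E_8,4).
\]
\end{corollary}

These results do not answer Question~\ref{qu:armstrong} in full. Apart from the finitely many pairs just mentioned, we do not decide the \emph{strong} Sperner property in the range $2\leq m\leq n$.

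Section~\ref{sec:prelim} collects the background on posets, reflection groups and $m$-divisible noncrossing partitions. Theorem~\ref{thm:main} is proved in Section~\ref{sec:families}, and Theorem~\ref{thm:uniform} and Corollary~\ref{cor:finite} in Section~\ref{sec:remaining}.

\section{Preliminaries}\label{sec:prelim}
We write $[n]=\{1,\ldots,n\}$. General references are \cite{engel} for Sperner theory and \cite{armstrong} for noncrossing partitions.

\subsection{Partially Ordered Sets}
Let $P$ be a finite graded poset with ranks $P_0,\ldots,P_n$. An \emph{order matching} of one rank into an adjacent rank is an injection that sends every element to a comparable element.

\begin{lemma}\label{lem:hall}
Let $A$ and $A'$ be adjacent ranks. Suppose that the cover relations between them carry nonnegative weights, whose sum is at least $1$ at every element of $A$ and at most $1$ at every element of $A'$. Then there is an order matching of $A$ into $A'$.
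\end{lemma}
\begin{proof}
The cover relations meeting $X\subseteq A$ have total weight at least $|X|$, so they meet at least $|X|$ elements of $A'$. Now apply Hall's theorem.
\end{proof}

We think of the weights as mass that the elements of $P_{k+1}$ \emph{send} to their lower covers. To match $P_{k+1}$ into $P_k$, every element should send mass $1$ and receive at most $1$. To match $P_k$ into $P_{k+1}$, every element should send at most $1$ and receive at least $1$.

\begin{lemma}\label{lem:sperner}
Suppose that $P_k$ has an order matching into $P_{k+1}$ for all $k<k_0$, and that $P_{k+1}$ has one into $P_k$ for all $k\geq k_0$. Then $P$ is rank-unimodal and $P_{k_0}$ is a largest antichain. If $k_0=n$, then $P$ is strongly Sperner.
\end{lemma}
\begin{proof}
The matchings partition $P$ into saturated chains, each of which meets $P_{k_0}$. This gives the first claim. A union of $j$ antichains contains at most $\min(j,|C|)$ elements of a chain $C$. If $k_0=n$, this is the number of elements of $C$ in the top $j$ ranks.
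\end{proof}

\subsection{Complex Reflection Groups}
A finite complex reflection group of rank $n$ is \emph{well-generated} if $n$ reflections generate it. By \cite{shephard}, the irreducible ones are finitely many exceptional groups together with three families of monomial groups, namely $G(1,1,n+1)$, $G(d,1,n)$ and $G(d,d,n)$. These families contain the Coxeter groups $A_n=G(1,1,n+1)$, $B_n=G(2,1,n)$, $D_n=G(2,2,n)$ and $I_2(d)=G(d,d,2)$.

Let $\ell(w)$ be the least number of reflections with product $w$, and write $u\leq w$ if $\ell(w)=\ell(u)+\ell(u^{-1}w)$. We fix a Coxeter element $c$; the posets considered below do not depend on this choice~\cite{rrs}. For $w\leq c$, the length $\ell(w)$ is the codimension of the fixed space $\Fix(w)$~\cite{bessis}. In particular, at least $\ell(w)$ reflections lie below $w$.

\subsection{$m$-Divisible Noncrossing Partitions}
The elements of $\NC_W^{(m)}$ are the tuples $(w_0;w_1,\ldots,w_m)$ with
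\[
w_0w_1\cdots w_m=c\qquad\text{and}\qquad \ell(w_0)+\ell(w_1)+\cdots+\ell(w_m)=n.
\]
They are ordered by comparing $w_1,\ldots,w_m$ componentwise, and the rank of a tuple is $n-\ell(w_0)$. Some authors use the dual order, which has the same antichains.

Put $g_i=w_1\cdots w_{i-1}$. The upper covers of a tuple correspond bijectively to the pairs $(t,i)$, where $t\leq w_0$ is a reflection and $i\in[m]$. The cover replaces $w_0$ by $w_0t^{-1}$ and $w_i$ by $(g_i^{-1}tg_i)w_i$. The lower covers correspond to the pairs consisting of an index $i\in[m]$ and a reflection below $w_i$.

It is convenient to record $z_i=g_iw_ig_i^{-1}$ instead of $w_i$, so that $c=w_0z_m\cdots z_1$. If $t$ is an involution, then the upper cover for $(t,i)$ is given by
\begin{equation}\label{eq:cover}
w_0\mapsto w_0t,\qquad z_i\mapsto tz_i,\qquad z_j\mapsto tz_jt\ \ (j>i),\qquad z_j\mapsto z_j\ \ (j<i).
\end{equation}
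For $t\leq z_i$ the same formulas describe the corresponding lower cover.

\section{Order Matchings for the Infinite Families}\label{sec:families}
\subsection{The Setup}
For $m=1$, Theorem~\ref{thm:main} follows from the symmetric chain decompositions in \cite{muehle,reiner,simion}. The elements below $c$ in $G(d,1,n)$ and their length-additive products have a description that is independent of $d\geq 2$~\cite{corran}, so in this family we may take $d=2$. Throughout this section we therefore assume that $m\geq2$ and that $W$ is $G(1,1,n+1)$, $G(2,1,n)$ or $G(d,d,n)$. All reflections are then involutions. We fix $k<n$, write $u$ for elements of rank $k$ and $v$ for elements of rank $k+1$, and put
\[
\Delta=m(n-k)-k.
\]

The group $W$ acts by monomial matrices on a space with basis $e_1,\ldots,e_N$, where $N=n+1$ in the first case and $N=n$ otherwise. Let $\bar w$ be the permutation underlying $w$. A cycle of $\bar w$ is \emph{simultaneous} if the nonzero entries of $w$ along it have product $1$, and \emph{balanced} otherwise. We choose $c$ with $\bar c=(1\;2\;\cdots\;N)$ in the first two cases. For $G(d,d,n)$ we choose $c$ with $\bar c=(1\;2\;\cdots\;n{-}1)(n)$, where both cycles are balanced.

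The following facts are known; see \cite{corran} and \cite[Section~3.1]{muehle}. They are obtained by applying the descriptions of the atoms and coatoms of the noncrossing partition lattice repeatedly.

\begin{lemma}\label{lem:facts}
Let $w\leq c$.
\begin{enumerate}[(i)]
\item The number of simultaneous cycles of $w$ is $N-\ell(w)$.
\item In $G(2,1,n)$, the element $w$ has at most one balanced cycle. In $G(d,d,n)$ it has none or exactly two, and in the latter case one of them is $(n)$.
\item If $\bar w(x)\neq x$, then the reflection that exchanges $e_x$ and $we_x$ lies below $w$.
\item If $x\neq y$ lie in one simultaneous cycle, then exactly one reflection $t\leq w$ has $\bar t=(x\;y)$. It splits this cycle into two simultaneous cycles.
\item Let $x$ lie in a balanced cycle. In $G(2,1,n)$, the sign change of $e_x$ lies below $w$. In $G(d,d,n)$, if $x\neq n$, then all $d$ reflections $t$ with $\bar t=(x\;n)$ lie below $w$. In both cases, multiplying $w$ by such a reflection leaves no balanced cycle.
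\end{enumerate}
\end{lemma}

Consider an element $u$ with coordinates $w_0,z_1,\ldots,z_m$. We call the cycles of $\bar w_0$ its \emph{blocks}, and the cycles of $\bar z_1,\ldots,\bar z_m$ its \emph{regions}. Fixed points count as cycles. A \emph{singleton} is a simultaneous block of size one, and $s(u)$ is the number of singletons.

The graph $\Gamma(u)$ has the blocks and regions as vertices. For each point $x$ and each $i\in[m]$ it has an edge $(x,i)$, which joins the block containing $x$ to the cycle of $\bar z_i$ containing $x$. The $mb$ edges at a block of size $b$ are ordered cyclically by
\[
\ldots,(x,1),\ldots,(x,m),(y,1),\ldots,(y,m),\ldots,\qquad\text{where }y=\bar w_0(x).
\]
If $b\geq2$, a \emph{window} at this block is a sequence of $m+1$ consecutive edges $(x,i),\ldots,(y,i)$. It has two \emph{ends} and $m-1$ \emph{inner} edges. The block has $mb$ windows, and each of its edges lies in $m+1$ of them.

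To \emph{open} this window is to pass to the upper cover for $(t,i)$, where $t$ exchanges $e_x$ and $w_0e_x$. Suppose that the two ends lead to different regions. By \eqref{eq:cover}, the point $y$ then becomes a singleton and takes over the inner edges. The two regions are fused into one, which is joined to $\{y\}$ by $(y,i)$ and to the rest of the block by $(x,i)$. Nothing else changes, apart from the names of some edges. The number of singletons grows by two if the block was simultaneous of size two, and by one otherwise.

All our graphs will be trees or connected with exactly one cycle. An \emph{orientation} gives each vertex exactly one outgoing edge, except for one vertex of a tree, the \emph{root}, which has none. So a tree has one orientation for each root, and a unicyclic graph has two. If there is a balanced region, we always take it as the root.

A window is \emph{free} if none of its edges leaves its block. A singleton $\{y\}$ is \emph{mergeable} if it has an outgoing edge $(y,i)$ and this edge leads to a region other than the root. Let $(x,i)$ be the outgoing edge of that region, and let $t\leq z_i$ be the reflection with $\bar t=(x\;y)$. To \emph{merge} $y$ is to pass to the lower cover for $(t,i)$.

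\begin{lemma}\label{lem:bijection}
Opening and merging are mutually inverse bijections between oriented elements of rank $k$ with a chosen free window, and oriented elements of rank $k+1$ with a chosen mergeable singleton.
\end{lemma}
\begin{proof}
The ends of a free window are the outgoing edges of two regions. These regions are therefore distinct, and neither is the root. After opening, direct $(y,i)$ away from $\{y\}$, direct $(x,i)$ into the rest of the block, and keep all other directions. This is an orientation in which $y$ is mergeable. If the block was the root, then the rest of the block is the new root.

Conversely, merging inserts $y$ after $x$ in the block of $x$, and the new $w_0$ sends $e_x$ to $te_x$. It splits the region into one part containing $x$ and one containing $y$. Direct both $(x,i)$ and $(y,i)$ into the enlarged block. Then the window from $(x,i)$ to $(y,i)$ is free, and opening it undoes the merge.
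\end{proof}

A block of size $b\geq2$ has $mb$ free windows if it is the root, and $m(b-1)-1$ otherwise. Consider $k'$ blocks other than the root, of which $s'$ have size one, and let $\rho$ be the sum of $b-1$ over these blocks. Together they have
\begin{equation}\label{eq:count}
m\rho-k'+s'
\end{equation}
free windows.

Finally we note that
\begin{equation}\label{eq:many}
\Delta\leq 1\quad\Longrightarrow\quad k+1\geq m(n-k)>n-k-1 .
\end{equation}
An element of rank $k+1$ has at least $k+1$ simultaneous blocks, and at most $n-k-1$ of them have size greater than one. So if $\Delta\leq1$, it has a singleton.

\subsection{The Groups $G(1,1,n+1)$ and $G(2,1,n)$}

\begin{proposition}\label{prop:AB}
Statements (i) and (ii) of Theorem~\ref{thm:main} hold for $G(1,1,n+1)$ and $G(2,1,n)$.
\end{proposition}
\begin{proof}
Let $W=G(2,1,n)$. Since $c$ has a balanced cycle, so has one of $w_0,z_1,\ldots,z_m$. By Lemma~\ref{lem:facts}(i), the lengths of the underlying permutations add up to $n$ minus the number of balanced cycles. This sum is at least $n-1$, the length of $\bar c$, so there is exactly one balanced cycle. The graph is connected and has $mn$ edges and $mn+1$ vertices. It is thus a tree, and we root it at the balanced cycle.

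We associate a lower cover of $v$ with each singleton $\{y\}$. If $y$ is mergeable, we merge it. Otherwise $y$ lies in the balanced cycle of some $z_i$, and we use the pair $(t,i)$ where $t$ changes the sign of $e_y$. Covers of this second kind lead to elements with a balanced block of size one, and each such element arises in $m$ ways. Hence a balanced block of size $p$ accounts for $mp$ of the chosen covers, for every $p\geq1$. Put $p=0$ if no block is balanced. An element $u$ has $k$ simultaneous blocks, for which $\rho=n-k-p$. By Lemma~\ref{lem:bijection} and \eqref{eq:count}, it is reached $s(u)+\Delta$ times.

Let $v$ send mass $1/s(v)$ for each of its singletons. Along every chosen cover we have $s(u)+1\leq s(v)\leq s(u)+2$. If $\Delta\geq2$, then $u$ receives at least $(s(u)+\Delta)/(s(u)+2)\geq1$. If $\Delta\leq1$, then every $v$ sends mass $1$, and $u$ receives at most $(s(u)+\Delta)/(s(u)+1)\leq1$. Lemma~\ref{lem:hall} applies in both cases.

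For $W=G(1,1,n+1)$ the graph is again a tree. We root it at the block containing the point $1$, and let $s$ count only the singletons other than $\{1\}$. Accordingly we ignore the windows with $y=1$, so that a root of size $b$ contributes $m(b-1)$ windows. An element $u$ has $k$ further blocks, and is again reached $s(u)+\Delta$ times. An element $v$ has $k+1$ blocks besides the root, so $s(v)\geq1$ if $\Delta\leq 1$, by \eqref{eq:many}. We conclude as before.
\end{proof}

\subsection{A Decomposition of $\NC^{(m)}_{G(d,d,n)}$}
For the rest of this section let $W=G(d,d,n)$.

Suppose first that one of $w_0,z_1,\ldots,z_m$ has balanced cycles. The lengths of the underlying permutations then add up to at most $n-2$, which is the length of $\bar c$. So equality holds, only one factor has balanced cycles, and all the underlying permutations fix $n$. We then omit the point $n$ from the graph. What remains is a tree with exactly one balanced vertex. If $\{n\}$ is a singleton, we still count it in $s$.

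Suppose now that there is no balanced cycle. Then the graph has $mn$ edges and $mn$ vertices. It is connected, because otherwise all factors would fix $e_n$, while $c$ does not. So it has exactly one cycle.

The poset is thus the disjoint union of four classes:
\begin{itemize}
\item $\BB$, the trees with a balanced block;
\item $\RR$, the trees with a balanced region, in which $\{n\}$ is a singleton;
\item $\LL$, the unicyclic elements whose cycle is a double edge, called \emph{loops};
\item $\CC$, the remaining unicyclic elements.
\end{itemize}

\begin{lemma}\label{lem:loops}
Every loop $u$ has a lower cover $u^-\in\BB$ and an upper cover $u^+\in\RR$ with the following properties.
\begin{enumerate}[(i)]
\item The elements $u^-$ and $u^+$ have the same tree $\tau(u)$. It has a \emph{marked edge} that joins the balanced block $Z$ of $u^-$ to the balanced region of $u^+$.
\item The graph $\Gamma(u)$ arises from $\tau(u)$ by adding $n$ to $Z$, doubling the marked edge, and inserting $m-1$ pendant edges between the two copies in the cyclic order at this block.
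\item For every element of $\BB$ or $\RR$ and every edge at its balanced vertex, exactly $d$ loops give rise to this element and this marked edge.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(x,i)$ and $(x',i)$ form the double edge, and let $t\leq z_i$ satisfy $\bar t=(x\;x')$. Define $u^-$ to be the lower cover for $(t,i)$. Multiplication by $t$ splits a block, while the number of simultaneous blocks drops by one. So both parts are balanced, and one of them is $(n)$. We may therefore name the points so that $x'=n=\bar w_0(x)$. Thus $u^-\in\BB$, and $u$ is the upper cover of $u^-$ for $(t,i)$. We mark the edge $(x,i)$, and (ii) follows from \eqref{eq:cover}.

Define $u^+$ by opening the window from $(x,i)$ to $(n,i)$. This uses a reflection with the same underlying transposition as $t$, so $u^+$ and $u^-$ have the same underlying permutations. Here a region splits while the number of simultaneous regions drops by one, so $u^+\in\RR$. This proves (i).

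Conversely, take an element of $\BB$ or $\RR$ and an edge $(x,i)$ at its balanced vertex. By Lemma~\ref{lem:facts}(v), each of the $d$ reflections with underlying transposition $(x\;n)$ gives an upper or a lower cover, respectively. This cover has no balanced cycle and has the double edge $(x,i),(n,i)$, and the constructions above lead back to the given element. This proves (iii).
\end{proof}

For a loop or an element of $\BB$ we write $p=|Z|$, where $Z\subseteq[n-1]$ is the balanced block of the tree. Put $\epsilon=1$ if $p=1$, and $\epsilon=0$ otherwise. For a loop $u$ we have
\begin{equation}\label{eq:pm}
s(u^-)=s(u)\qquad\text{and}\qquad s(u^+)=s(u)+1+\epsilon .
\end{equation}

In $\BB$ and $\RR$, a \emph{plain merge} is a merge towards the balanced vertex, and it has weight $1$. In $\LL\cup\CC$, a plain merge is a merge for one of the two orientations, and it has weight $1/2$. The weight of a window is the total weight of the plain merges that produce it.

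\begin{lemma}\label{lem:weights}
Let $u$ have rank $k$, and put $s=s(u)$.
\begin{enumerate}[(i)]
\item If $u\in\CC$ or $u\in\RR$, then its windows have total weight $s+\Delta$, and those of positive weight open to elements of the same class.
\item If $u\in\BB$, then the windows at blocks other than $Z$ have total weight $s+\Delta-m(p+1)$. Those at $Z$ have total weight $mp$ if $p\geq2$.
\item If $u\in\LL$, then its windows of positive weight are of three kinds:
\begin{enumerate}[(a)]
\item windows at blocks other than $Z\cup\{n\}$, of total weight $s+\Delta-mp+1$, which open to loops with the same $p$;
\item windows at $Z\cup\{n\}$ of total weight $m-1$, which open to elements of $\CC$ with $s+1+\epsilon$ singletons;
\item windows at $Z\cup\{n\}$ of total weight $m(p-1)$, which open to loops with $s+1$ singletons and with $p-1$ in place of $p$.
\end{enumerate}
\end{enumerate}
\end{lemma}
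\begin{proof}
We apply \eqref{eq:count}. The triple $(k',s',\rho)$ equals $(k,s,n-k)$ for $\LL\cup\CC$, it equals $(k-1,s-1,n-k)$ for $\RR$, and it equals $(k,s,n-1-k-p)$ for $\BB$. Opening a free window never shortens the cycle of a unicyclic graph. This gives (i) and (ii). It also gives (a), because the block $Z\cup\{n\}$ has $mp-1$ free windows in each orientation.

Each copy of the marked edge leaves $Z\cup\{n\}$ in one of the two orientations. So a window at this block has weight $1$, $1/2$ or $0$ according to whether it contains no copy, one copy or both. There are $2(m-1)$ windows with one copy as an inner edge. Opening one of them puts the new singleton on a cycle of length four, which gives (b).

The remaining windows, apart from the one through the pendant edges, are the $m(p-1)+1$ windows of the \emph{outer arc}. This is the arc of $mp+1$ edges that runs from one copy to the other and avoids the pendant edges. If $p=1$, its only window has weight $0$. If $p\geq2$, its first and last windows have weight $1/2$ and the others have weight $1$. This gives (c).
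\end{proof}

\subsection{Averaging over the Root}
In $\BB$ we may merge a singleton $\{y\}$ towards any other block $R$, by taking $R$ as the root.

We can do the same in a loop $v$, using $\tau(v)$. Consider the second edge on the path from $\{y\}$ to $R$. If it is not marked, we merge $y$ along it with weight $1$. If it is marked, we merge $y$ along each of its two copies with weight $1/2$. The result is a loop $u$ whose tree arises from $\tau(v)$ by merging $y$. In the second case the marked edge becomes the first edge of the new window for one copy, and the last edge for the other.

By Lemma~\ref{lem:bijection}, applied to the trees, the windows of $\tau(u)$ that arise in this way are those that are free for the root $R$ and do not have the marked edge as an inner edge. They have weight $1/2$ if the marked edge is an end, and weight $1$ otherwise. At $Z$ they are windows of the outer arc. For $R=Z$ we recover the plain merges.

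For $v\in\BB$ let $\Sigma(v)$ be the set of singletons. For $v\in\LL$ let $\Sigma(v)$ be the set of blocks of size one in $\tau(v)$, which includes $Z$ if $p=1$. Put
\[
\eta=\frac{m-1}{m+1}.
\]
In the \emph{averaged rule}, every singleton $\{y\}$ of $v$ sends mass $1/|\Sigma(v)|$. A fraction $1-\eta$ of it is sent by merging towards $Z$. The fraction $\eta$ is divided equally among the other members of $\Sigma(v)$, and is sent by merging towards them. If there is no other member, this fraction also goes towards $Z$.

\begin{lemma}\label{lem:average}
Let $u\in\BB\cup\LL$, and let $B\neq Z$ be a block of size $b\geq 2$ in its tree. Under the averaged rule, the mass that $u$ receives through the windows at $B$ is exactly
\[
\frac{m(b-1)-1}{|\Sigma(u)|+1}.
\]
\end{lemma}
\begin{proof}
Put $\sigma=|\Sigma(u)|$. If $b\geq3$, then opening a window gives $|\Sigma(v)|=\sigma+1$, and each possible root leaves $m(b-1)-1$ windows free.

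If $b=2$, then $|\Sigma(v)|=\sigma+2$. The root $Z$ and each root in $\Sigma(u)$ leave $m-1$ windows free. The only other possible root is the remaining point of $B$, and it leaves all $2m$ windows free. The mass is therefore
\[
\frac{1}{\sigma+2}\left((1-\eta)(m-1)+\eta\,\frac{\sigma(m-1)+2m}{\sigma+1}\right)
=\frac{1}{\sigma+2}\left(m-1+\frac{m-1}{\sigma+1}\right)=\frac{m-1}{\sigma+1}.\qedhere
\]
\end{proof}

\subsection{Matching Upwards}

\begin{proposition}\label{prop:up}
If $W=G(d,d,n)$ and $\Delta\geq2$, then $P_k$ has an order matching into $P_{k+1}$.
\end{proposition}
\begin{proof}
For a loop, put $\delta=0$ if the path in its tree from $Z$ to the block containing the point $1$ begins with the marked edge. Otherwise, and in particular if $1\in Z$, put $\delta=1$. Define $\lambda=(\epsilon+\delta)/d$, so that $0\leq\lambda\leq1$. An element $v$ of rank $k+1$ sends mass as follows, where terms with numerator zero are omitted.
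\begin{itemize}
\item If $v\in\CC$, each singleton sends $1/s(v)$ by plain merges.
\item If $v\in\LL$, each singleton sends $1/(s(v)+\lambda(v))$ by plain merges. In addition, $v$ sends $\lambda(v)/(s(v)+\lambda(v))$ to $v^-$.
\item If $v\in\RR$, each mergeable singleton sends $1/s(v)$ by its plain merge. In addition, $v$ sends $\lambda(u)/s(v)$ to each loop $u$ with $u^+=v$.
\item If $v\in\BB$, it uses the averaged rule.
\end{itemize}
We claim that $v$ sends at most $1$. This needs an argument only for $v\in\RR$. Let $q$ be the number of singletons adjacent to the root. Since $\{n\}$ is a singleton as well, there are $s(v)-q-1$ mergeable singletons. Among the edges at the root, exactly $q$ give $\epsilon=1$. Exactly one gives $\delta=1$, namely the edge that leads towards the point $1$. By Lemma~\ref{lem:loops}(iii), the values $\lambda(u)$ add up to $q+1$, which proves the claim.

Now let $u$ have rank $k$ and put $s=s(u)$. If $u\in\CC\cup\RR$, then it receives at least $(s+\Delta)/(s+2)\geq1$ by Lemma~\ref{lem:weights}(i).

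Let $u\in\LL$. Its windows have total weight $s+\Delta$, and its cover $u^+$ contributes the further weight $\lambda(u)$. We check that all the denominators involved are at most $s+2+\lambda(u)$. Opening a window of kind (a) affects only one branch of $\tau(u)$ at $Z$, and preserves the set of points in that branch. So $\lambda(v)=\lambda(u)$ in this case, and $s(v)\leq s+2$. For kind (b) and for $u^+$ the denominator is $s+1+\epsilon$. For kind (c) it is $s+1+\lambda(v)\leq s+2$. Hence $u$ receives at least
\[
\frac{s+\Delta+\lambda(u)}{s+2+\lambda(u)}\geq1 .
\]

Let $u\in\BB$. By Lemmas~\ref{lem:weights}(ii) and \ref{lem:average}, the blocks other than $Z$ bring in $(s+\Delta-m(p+1))/(s+1)$. If $p\geq2$, then $Z$ has $mp$ free windows when it is the root, and $mp-m-1$ otherwise. So $Z$ brings in at least
\[
\frac{mp-\eta(m+1)}{s+1}=\frac{mp-m+1}{s+1}.
\]
For every $p\geq 1$, the mass received from $\BB$ is thus at least $(s+\Delta-2m)/(s+1)$.

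A loop $v$ with $v^-=u$ has $s$ singletons, and so sends at least $\lambda(v)/(s+1)$ to $u$. At most one of the $mp$ edges at $Z$ gives $\delta=0$. By Lemma~\ref{lem:loops}(iii), the values $\lambda(v)$ add up to at least $mp\epsilon+mp-1\geq2m-1$. In total $u$ receives at least $(s+\Delta-1)/(s+1)\geq1$, and Lemma~\ref{lem:hall} applies.
\end{proof}

\subsection{Matching Downwards}

\begin{proposition}\label{prop:down}
If $W=G(d,d,n)$ and $\Delta\leq1$, then $P_{k+1}$ has an order matching into $P_k$.
\end{proposition}
\begin{proof}
Every element $v$ of rank $k+1$ has a singleton by \eqref{eq:many}. It sends total mass $1$, as follows.
\begin{itemize}
\item If $v\in\CC\cup\BB$, each singleton sends $1/s(v)$ by plain merges.
\item If $v\in\LL$, it sends a fraction $1-2/d$ of its mass in the same way. It sends the fraction $2/d$ by the averaged rule. If $p=1$, the averaged rule leaves the share $1/|\Sigma(v)|$ of this fraction unused, and this share goes to $v^-$.
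\item If $v\in\RR$, each mergeable singleton sends $1/s(v)$ by its plain merge. This leaves $(q+1)/s(v)$, where $q$ is the number of singletons adjacent to the root. If $q\geq1$, we divide this mass equally among the edges from the root to these singletons. If $q=0$, we divide it equally among all edges at the root. The share of an edge is divided equally among the $d$ loops $u$ with $u^+=v$ that have this marked edge.
\end{itemize}

Let $u$ have rank $k$ and put $s=s(u)$. Every merge that produces $u$ starts from an element with at least $s+1$ singletons. So if $u\in\CC\cup\RR$, then it receives at most $(s+\Delta)/(s+1)\leq1$ by Lemma~\ref{lem:weights}(i).

Let $u\in\BB$. If $p\geq2$, then it receives at most $(s+\Delta-m)/(s+1)$, by Lemma~\ref{lem:weights}(ii). If $p=1$, then it receives at most $(s+\Delta-2m)/(s+1)$ from $\BB$, and $2/(d(s+1))$ from each of $md$ loops. In both cases the total is at most $1$.

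Let $u\in\LL$. Write $2\gamma/s(u^+)$ for the share that $u^+$ gives to the marked edge of $u$. Then $u$ receives $(2/d)\,\gamma/s(u^+)$ from $u^+$, and the total mass it receives is
\[
\Bigl(1-\frac2d\Bigr)X+\frac2d\,Y .
\]
Here $X$ is the mass that $u$ would receive from $\LL\cup\CC$ if all these elements used plain merges only. The term $Y$ is the sum of $\gamma/s(u^+)$, the mass from $\CC$, and the mass from $\LL$ under the averaged rule. By Lemma~\ref{lem:weights}(iii) we have $X\leq(s+\Delta)/(s+1)\leq1$. It remains to show that $Y\leq1$.

Suppose that $p=1$. Then $2\gamma=(q+1)/q\leq2$ and $|\Sigma(u)|=s+1$. Lemmas~\ref{lem:weights}(iii) and \ref{lem:average} and equation \eqref{eq:pm} give
\[
Y=\frac{s+\Delta-m+1}{s+2}+\frac{m-1}{s+2}+\frac{\gamma}{s+2}\leq1 .
\]

Suppose that $p\geq2$. At most $n-k-1$ of the $k$ blocks of $u$ have size greater than one, and $k\geq 2(n-k)-1$ by \eqref{eq:many}. Hence $s\geq1$.

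For the root $Z$, the windows of the outer arc have total weight $m(p-1)$. A root $R\in\Sigma(u)$ reduces this weight. If the path from $Z$ to $R$ begins with the marked edge, then the first and last windows are lost, and the weight drops by $1$. Otherwise the path begins with an edge in the interior of the outer arc. This edge lies in two consecutive windows of the arc. Since the arc has at least three windows, the weight drops by at least $3/2$.

Let $\omega$ be the region at the marked edge. If $\omega$ is a leaf of $\tau(u)$, then only the second case occurs, and $\gamma\leq1/2$. If $\omega$ is not a leaf, then $\gamma\leq1/4$. Since $\eta\geq1/3$, in both situations every $R\in\Sigma(u)$ reduces the weight by at least $\gamma/\eta$.

If $p\geq3$, the mass arriving through the outer arc is therefore at most $(m(p-1)-\gamma)/(s+1)$. If $p=2$, then opening a window of the outer arc gives $|\Sigma(v)|=s+2$, and $s$ of the $s+1$ other members of $\Sigma(v)$ belong to $\Sigma(u)$. The mass is then at most
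\[
\frac{1}{s+2}\Bigl(m-\frac{\gamma s}{s+1}\Bigr)\leq\frac{m-\gamma}{s+1},
\]
where the inequality is equivalent to $2\gamma\leq m$. So the same bound holds for all $p\geq 2$. Adding the windows of kinds (a), (b) and (c) and the contribution of $u^+$, we obtain
\[
Y\leq\frac{(s+\Delta-mp+1)+(m-1)+\bigl(m(p-1)-\gamma\bigr)+\gamma}{s+1}=\frac{s+\Delta}{s+1}\leq1 .
\]
Lemma~\ref{lem:hall} now gives the matching.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statements (i) and (ii) are Propositions~\ref{prop:AB}, \ref{prop:up} and \ref{prop:down}. The quantity $m(n-k)-k$ decreases with $k$, and it is at most $1$ exactly when $k\geq\lceil(mn-1)/(m+1)\rceil$. Lemma~\ref{lem:sperner} gives the remaining assertions.
\end{proof}

\section{The Remaining Cases}\label{sec:remaining}
The arguments in this section apply to all groups at once, but require $m$ to be large compared with $n$. We begin with two simple counts.

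\begin{lemma}\label{lem:simple}
Let $W$ be a well-generated complex reflection group of rank $n$, and let $k<n$.
\begin{enumerate}[(i)]
\item If $m\leq n$, then $P_n$ has an order matching into $P_{n-1}$.
\item If $(m-k)(n-k)\geq k+1$, then $P_k$ has an order matching into $P_{k+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
An element of $P_n$ has at least $n$ lower covers, and an element of $P_{n-1}$ has exactly $m$ upper covers. For (i) give every cover the weight $1/n$.

For (ii) consider only the covers that replace a trivial entry $w_i$, with $i\in[m]$, by a reflection. An element of $P_k$ has at least $m-k$ trivial entries among $w_1,\ldots,w_m$, and at least $n-k$ reflections lie below its entry $w_0$. So it has at least $(m-k)(n-k)$ such upper covers. An element of $P_{k+1}$ has at most $k+1$ such lower covers. Give each of them the weight $1/(k+1)$.
\end{proof}

For Coxeter groups the root system allows a better choice of covers. Let $c$ be a product of the simple reflections. For $y\leq c$ put $\Mov(y)=\operatorname{im}(1-y)$, and let $W_y$ be the parabolic subgroup that fixes $\Fix(y)$ pointwise. The reflections below $y$ are those whose roots lie in $\Mov(y)$, and these are the reflections of $W_y$~\cite{armstrong}. We give $W_y$ the positive roots inherited from $W$.

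By \cite{reading}, the element $y$ is a product of the simple reflections of $W_y$, each taken once; see also \cite[Proposition~3.1]{biane}. Hence exactly $\ell(y)$ positive roots $\beta$ of $W_y$ satisfy $y^{-1}\beta<0$. We call these roots, and their reflections, the \emph{inversions} of $y$. The following monotonicity is due to P.~Biane and M.~Josuat-Verg\`es~\cite[Section~3]{biane}. We include a proof for completeness.

\begin{lemma}\label{lem:inversion}
Let $t\leq y\leq y'\leq c$, where $t$ is a reflection. If $t$ is an inversion of $y'$, then it is an inversion of $y$.
\end{lemma}
\begin{proof}
Write $y'=r_1\cdots r_l$ as a product of the simple reflections of $W_{y'}$, with simple roots $\alpha_1,\ldots,\alpha_l$. The positive root of $t$ is $\beta=r_1\cdots r_{a-1}\alpha_a$ for some $a$. Thus $\beta=(1-y')\omega$, where $\omega$ is the $a$th fundamental weight of $W_{y'}$.

With $y'=yx$ we have $\beta=(1-y)\omega+y(1-x)\omega$. Since the lengths of $y$ and $x$ add, $\Mov(y')=\Mov(y)\oplus y\Mov(x)$. As $\beta\in\Mov(y)$, it follows that $\beta=(1-y)\omega$. Now $y\in W_{y'}$ and $\omega$ is dominant, so $y^{-1}\beta=y^{-1}\omega-\omega$ is a nonpositive combination of $\alpha_1,\ldots,\alpha_l$.
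\end{proof}

\begin{proposition}\label{prop:coxeter}
Let $W$ be a finite Coxeter group of rank $n$, and let $k<n$. If $(m-1)(n-k)\geq k+1$, then $P_k$ has an order matching into $P_{k+1}$.
\end{proposition}
\begin{proof}
A cover replaces one entry $w_i$, with $i\in[m]$, by $t'w_i$ for a reflection $t'$. Call it \emph{good} if $t'$ is an inversion of $t'w_i$. Every element of $P_{k+1}$ has exactly $k+1$ good lower covers.

Let $(w_0;w_1,\ldots,w_m)\in P_k$, and let $t\leq w_0$ be a reflection with positive root $\beta$. For $0\leq i\leq m$ put
\[
y_i=tw_1\cdots w_i\qquad\text{and}\qquad\beta_i=(w_1\cdots w_i)^{-1}\beta=-y_i^{-1}\beta .
\]
Then $t=y_0\leq y_1\leq\cdots\leq y_m\leq c$, and $\beta_i$ is positive exactly when $t$ is an inversion of $y_i$. By Lemma~\ref{lem:inversion}, the sequence $\beta_0,\ldots,\beta_m$ changes sign at most once.

In the cover for $(t,i)$, the reflection $t'$ has the root $\beta_{i-1}$, and $(t'w_i)^{-1}\beta_{i-1}=-\beta_i$. So this cover is good exactly when $\beta_{i-1}$ and $\beta_i$ have the same sign. This holds for at least $m-1$ values of $i$. There are at least $n-k$ choices for $t$, and so there are at least $(m-1)(n-k)$ good upper covers. Give each good cover the weight $1/(k+1)$, and apply Lemma~\ref{lem:hall}.
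\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Let $W$ be a Coxeter group. If $m>n$, then Proposition~\ref{prop:coxeter} applies to every $k<n$. If $n/2<m\leq n$, then it applies to every $k\leq n-2$, because $2(m-1)\geq n-1$, and Lemma~\ref{lem:simple}(i) matches $P_n$ into $P_{n-1}$. For arbitrary $W$ and $m\geq2n-1$, Lemma~\ref{lem:simple}(ii) applies to every $k<n$. In each case Lemma~\ref{lem:sperner} gives the claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Theorem~\ref{thm:main} covers the infinite families. There are finitely many exceptional groups, and Theorem~\ref{thm:uniform}(ii) leaves finitely many values of $m$ for each of them. The case $m=1$ is \cite[Theorem~1.4]{muehle}. By Theorem~\ref{thm:uniform}(i), an exceptional Coxeter group of rank $n$ can therefore fail to be covered only if $2\leq m\leq n/2$. This leaves the nine listed pairs.
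\end{proof}

\end{document}
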